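# Irrational F-signatures of pairs in dimension three

Claude

*Autonomous unpublished manuscript*

## Introduction

### The goal and the main ideas

Let $k$ be a field of characteristic $p>0$, let $S=k[x_1,\dots,x_d]$ and $\mathfrak m=(x_1,\dots,x_d)$. For $0\neq F\in\mathfrak m$ and $t\ge0$, Blickle, Schwede and Tucker defined the *F-signature of the pair* (cf. [BST12], [BST13])
$$s(S,F^t)=\lim_{Q\to\infty}Q^{-d}\dim_k S/\bigl(\mathfrak m^{[Q]}:F^{\lceil t(Q-1)\rceil}\bigr),$$
where $Q$ runs through the powers of $p$. It is tied to Hilbert-Kunz theory by the formula (cf. Section 4.3)
$$e_{HK}\bigl(S[u]/(u^n-F)\bigr)=n\bigl(1-s(S,F^{1/n})\bigr).\tag{0.1}$$

For surface singularities of type ADE, the Hilbert-Kunz multiplicity and the F-signature are rational (cf. [WY00]). Brinkmann determined the underlying functions completely (cf. [Bri13]). For pairs, $s(S,F^t)$ is rational if $t\in\mathbb Z[1/p]$. By a theorem of Monsky and Teixeira it is rational for all $t\in\mathbb Q$ if $d\le2$ and $k$ is finite. The question whether a rational exponent always gives a rational value goes back to [BST13, Section 4].

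Brenner found the first irrational Hilbert-Kunz multiplicities, using a K3 surface with irrational ample cone (cf. [Bre13]). Caminata recently gave explicit three-dimensional examples from abelian surfaces (cf. [Cam26]). Their rings are not F-regular and have F-signature zero. Truong proved Monsky's conjecture on the nodal cubic in characteristic two and obtained a four-dimensional ring with irrational F-signature (cf. [Tru26]). By (0.1), his results also give a transcendental value $s(S,F^t)$ with $t\in\mathbb Q$ in eight variables, again for $p=2$. For the nodal cubic itself, which has three variables, he finds rational values at all rational exponents.

We show that rationality already fails for forms in three variables, in every odd characteristic.

**Theorem A** (cf. Theorem 2.4). *Let $p$ be odd, let $q_0\geq7$ be a power of $p$, and let*
$$F=x^{2q_0-14}y^{2q_0-14}z^{2q_0-10}\,(x^6z^2+y^4z^4-x^4y^4)^2\,(x^4y^2+y^4z^2+z^4x^2).$$
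*Then*
$$s\bigl(\mathbb F_p[x,y,z],\,F^{1/(2q_0)}\bigr)=\frac{28-4\sqrt3}{q_0^3}.$$

**Theorem B** (cf. Theorem 3.1). *Let $p$ be odd and let $K$ be a real quadratic field. There are a finite field $k$ of characteristic $p$, a form $F\in k[x,y,z]$ and $t\in\mathbb Q$ such that $s(k[x,y,z],F^t)$ generates $K$.*

Adding variables does not change $s(S,F^t)$. So, over finite fields of odd characteristic, irrational values at rational exponents occur in $d$ variables if and only if $d\ge3$. The same examples have irrational Frobenius alpha invariant.

As in [Bre13] and [Cam26], the irrationality comes from the boundary of the ample cone of a surface. Caminata also uses the Koszul complex of two curves. The new step is to transport such a computation to a regular ring.

Let $Y:w^2=G$ be a double plane with involution $\sigma$, and let $C$ be a curve on $Y$. The finite scheme $C\cap\sigma C$ produces a class $\eta$ in the top local cohomology of the cone over $Y$ with $\sigma\eta=-\eta$. Hence $\eta=wf/(xyz)^{q_0}$ for a form $f$. The annihilator of $\eta^q$ in $k[x,y,z]$ can then be read in two ways.

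1. It is the colon ideal that computes the F-signature of $(f^2G)^{1/(2q_0)}$.
2. Its Hilbert function is given by the numbers $h^0(Y,mH-qC)$, where $H$ is the pull-back of a line.

Our results concern pairs and odd $p$. We do not decide whether a three-dimensional *ring* over a finite field can have irrational F-signature.

### Summary

Section 1 attaches a pair to a curve on a double plane and computes its F-signature. Section 2 applies this to an explicit Wehler surface, and Section 3 to quotients of abelian surfaces. Section 4 contains the rationality in dimension at most two, further consequences and open questions.

### Notations and conventions

- The letters $q,q_0,Q$ denote powers of $p$.
- Lengths do not change under field extensions. In Sections 1–3 we take $k=\overline{\mathbb F}_p$ with $p$ odd, and $S=k[x,y,z]$.
- For an ideal $J\supseteq\mathfrak m^{[Q]}$ and a fixed $h\neq0$ we have
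$$\dim S/J-\dim S/(J:h)=\dim S/(J+(h))=O(Q^{d-1}).\tag{0.2}$$
So bounded changes of exponents do not affect F-signatures.

## 1. Pairs attached to double planes

Let $G\in S$ be a form of degree $2b$ which is not a square. Put $T=S[w]/(w^2-G)$ and $Y=\operatorname{Proj}T$. Then $Y$ is an integral Gorenstein surface and $\pi:Y\to\mathbb P^2$ is finite and flat of degree two. Let $\sigma$ be the involution $w\mapsto-w$, and let $H$ be the class of $\pi^*\mathcal O(1)$.

Since $\pi_*\mathcal O_Y=\mathcal O\oplus\mathcal O(-b)$, we have $H^0(Y,jH)=T_j$ and $H^1(Y,jH)=0$ for all $j$. Moreover
$$\bigoplus_jH^2(Y,jH)=H^3_{\mathfrak m}(T)=H^3_{\mathfrak m}(S)\oplus wH^3_{\mathfrak m}(S).$$
We call the elements of the second summand *odd*. The image of a class $\eta$ under the $q$-th power Frobenius is written $\eta^q$.

**Setup 1.1.** Let $C\ne0$ be an effective Cartier divisor on $Y$ such that $Z=C\cap\sigma C$ is finite. The divisor $C+\sigma C$ is cut out by a form $N\in S$, the norm of an equation of $C$. We assume that $\deg N=2a$ with $a\in\mathbb N$, and that there is an irrational number $\beta$ with $0<\beta<a$ such that for all $q$:

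- **(C1)** $H^1(Y,-jH-qC)=0$ for all $j\ge1$.
- **(C2)** $h^0(Y,mH-qC)=0$ for $m<(a+\beta)q$, and
$$h^0(Y,mH-qC)=(m-aq)^2-\beta^2q^2+O(q)$$
uniformly for $(a+\beta)q<m<2aq$.

Let $Z_q=qC\cap q\sigma C$. As $Y$ is Cohen-Macaulay, the Koszul complex
$$0\to\mathcal O((j-2aq)H)\to\mathcal O(jH-qC)\oplus\mathcal O(jH-q\sigma C)\to\mathcal O(jH)\to\mathcal O_{Z_q}(jH)\to0\tag{1.1}$$
is exact. Its first two maps are $h\mapsto(N^qh,-N^qh)$ and $(u,v)\mapsto u+v$. Composing the two connecting maps gives $T$-linear maps
$$\delta_q:H^0(Z_q,jH)\longrightarrow H^1(Y,\mathcal I_{Z_q}(jH))\longrightarrow H^3_{\mathfrak m}(T)_{j-2aq}.$$

**Lemma 1.2.** *The following hold.*

1. *$\delta_q$ is injective for $j<0$.*
2. *$\delta_1(s)^q=\delta_q(s^q)$.*
3. *$\delta_1(\sigma s)=-\sigma\delta_1(s)$.*

*Proof.* For $j<0$ the first connecting map is injective because $T_j=0$. The second is injective by (C1) and its image under $\sigma$. This proves (1).

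Taking $q$-th powers is a morphism of exact sequences of abelian sheaves from (1.1) for $(1,j)$ to (1.1) for $(q,qj)$. This proves (2).

Let $\sigma$ act on the direct sum by $(u,v)\mapsto(\sigma v,\sigma u)$. This is compatible with $\sigma$ on the two terms to the right and with $-\sigma$ on the term to the left. This proves (3). ∎

**Definition 1.3.** A class $\eta\in H^3_{\mathfrak m}(T)_{-4a}$ is *admissible* if it is odd and $\eta=\delta_1(s)$ for a nowhere vanishing section $s\in H^0(Z,-2aH)$.

Admissible classes exist. Take $s=\ell^{-2a}$ for a linear form $\ell\in S$ without zeros on $Z$, and apply Lemma 1.2 (3).

**Lemma 1.4.** *Let $\eta$ be admissible and $J_q=\operatorname{Ann}_S(\eta^q)$. For $m<2aq$ we have*
$$\dim(J_q)_m=h^0(Y,mH-qC).$$

*Proof.* Let $h\in S_m$. By Lemma 1.2 (2) we have $h\eta^q=\delta_q(hs^q)$, and $hs^q$ has degree $m-2aq<0$. The section $s^q$ vanishes nowhere on $Z_q$. By Lemma 1.2 (1), $h$ lies in $J_q$ if and only if it vanishes on $Z_q$. So $(J_q)_m$ is the space of $\sigma$-invariants in $H^0(Y,\mathcal I_{Z_q}(mH))$.

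Since $H^0$ and $H^1$ of $(m-2aq)H$ vanish, (1.1) gives
$$H^0(Y,\mathcal I_{Z_q}(mH))=H^0(Y,mH-qC)\oplus H^0(Y,mH-q\sigma C).$$
The involution interchanges the two summands, and the claim follows. ∎

In particular $\eta\neq0$. An admissible class has the form $w\eta_0$ with $\eta_0\in H^3_{\mathfrak m}(S)$. For all large $q_0$ we can write $\eta_0=f/(xyz)^{q_0}$ with a form $f\in S$.

**Theorem 1.5.** *In Setup 1.1, let $\eta=wf/(xyz)^{q_0}$ be admissible and put $F=f^2G$. Then*
$$s\bigl(S,F^{1/(2q_0)}\bigr)=\frac1{q_0^3}\Bigl(2a^3+2a\beta^2-\frac43\beta^3\Bigr).$$

*Proof.* Put $Q=q_0q$. We have $\eta^q=w\xi$ with
$$\xi=\frac{G^{(q-1)/2}f^q}{(xyz)^{Q}}\in H^3_{\mathfrak m}(S).$$
Therefore
$$J_q=\mathfrak m^{[Q]}:f^qG^{(q-1)/2}.\tag{1.2}$$
For $t=1/(2q_0)$ we have $\lceil t(Q-1)\rceil=(q+1)/2$ and $\mathfrak m^{[Q]}:F^{(q+1)/2}=J_q:fG$. By (0.2),
$$s(S,F^t)=\lim_{q\to\infty}(q_0q)^{-3}\dim S/J_q.$$

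The ring $S/J_q\cong S\xi$ embeds into the injective hull $H^3_{\mathfrak m}(S)$ of $k$, so it is Artinian and Gorenstein. The class $\xi$ has degree $-4aq-b$, so the socle degree is $4aq+b-3$. The Hilbert function of $S/J_q$ is therefore symmetric about $2aq+(b-3)/2$.

A bounded number of degrees near this centre contributes $O(q^2)$. Lemma 1.4 and (C2) now give
$$\begin{aligned}\dim S/J_q&=2\sum_{0\le m<2aq}\left(\binom{m+2}2-h^0(Y,mH-qC)\right)+O(q^2)\\&=2q^3\left(\frac{(2a)^3}6-\int_\beta^a(v^2-\beta^2)\,dv\right)+O(q^2).\end{aligned}$$
The integral equals $a^3/3-a\beta^2+2\beta^3/3$, which proves the formula. ∎

## 2. The case of a Wehler surface

In this section
$$G_0=x^4y^2+y^4z^2+z^4x^2,\qquad G=-G_0,\qquad Y:\ w^2=-G_0.$$
The form $G_0$ is not a square. A square root would have the shape $yx^2+\lambda x+\mu$ with $\lambda,\mu\in k[y,z]$, which forces $\lambda=0$ and $2y\mu=z^4$.

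The surface $Y$ is a singular member of the family studied by Wehler (cf. [Weh88]). We prove everything we need about it.

### 2.1. Two involutions

Write $\mathbf x=(x,y,z)$ and put
$$X=\begin{pmatrix}0&-z&y\\z&0&-x\\-y&x&0\end{pmatrix},\qquad B=\operatorname{diag}(z^2,x^2,y^2),\qquad A=XB.$$
Thus $X\mathbf u=\mathbf x\times\mathbf u$. For every vector $\mathbf u=(u_0,u_1,u_2)$ we have the identities
$$\mathbf u\times A\mathbf u=(\mathbf u\cdot B\mathbf u)\,\mathbf x-(\mathbf x\cdot\mathbf u)B\mathbf u,\qquad A^2\mathbf u=(\mathbf x\cdot\mathbf u)\operatorname{adj}(B)\mathbf x-G_0\mathbf u.\tag{2.1}$$
Both follow from the expansion of the vector triple product. For the second, one also uses $B(\mathbf x\times B\mathbf u)=(\operatorname{adj}(B)\mathbf x)\times\mathbf u$.

On $Y$ consider the matrix
$$\Phi=(A+w)X=\begin{pmatrix}-x^2z^2-y^4&xy^3-wz&x^3z+wy\\xy^3+wz&-z^4-x^2y^2&yz^3-wx\\x^3z-wy&yz^3+wx&-y^2z^2-x^4\end{pmatrix}.$$
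It satisfies $\Phi^{T}=\sigma(\Phi)$. Its symmetric part vanishes at no point. Indeed, if $xy^3=x^3z=yz^3=0$, then two coordinates vanish, and a diagonal entry is non-zero.

**Lemma 2.1.** *The surface $Y$ is isomorphic over $\mathbb P^2$ to*
$$W=\{\,xu_0+yu_1+zu_2=0,\ \ z^2u_0^2+x^2u_1^2+y^2u_2^2=0\,\}\subset\mathbb P^2\times\mathbb P^2.$$
*Let $H'$ be the hyperplane class of the second factor. Then $H'+\sigma^*H'=4H$ in $\operatorname{Pic}Y$, and $\Phi_{ij}=u_i\,\sigma(u_j)$ under this identification.*

*Proof.* Let $\mathcal K=\mathbf x^\perp\subset\mathcal O_Y^3$. This is a bundle of rank two, spanned by the columns of $X$ and preserved by $A$ up to twist. By (2.1) we have $(A-w)(A+w)=0$ on $\mathcal K$.

Neither factor vanishes at any point, since $\Phi$ and $\sigma(\Phi)$ do not. So both have constant rank one. As $Y$ is reduced, $\mathcal N=\ker(A-w)|_{\mathcal K}$ is a line subbundle whose formation commutes with base change. It is spanned by the columns of $\Phi$.

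By the first identity in (2.1), $\mathcal N$ defines a morphism $Y\to W$. Conversely, on $W$ that identity shows $A\mathbf u=w'\mathbf u$ for a section $w'$ of $\mathcal O_W(3,0)$. The second identity gives $w'^2=-G_0$, so $w'$ defines a morphism $W\to Y$. These morphisms are inverse to each other, and $\mathcal N=\mathcal O(-H')$.

Finally, the columns of $\Phi$ lie in $\mathcal N$ and its rows lie in $\sigma^*\mathcal N$. So $\Phi$ is a nowhere vanishing section of $\mathcal N\otimes\sigma^*\mathcal N\otimes\mathcal O(4H)$. ∎

Thus $Y$ is a complete intersection of type $(1,1),(2,2)$. It has $\omega_Y\cong\mathcal O_Y$, $H^2=H'^2=2$ and $H\cdot H'=4$. It also has the involution
$$\tau:(x,y,z;u_0,u_1,u_2)\longmapsto(u_0,u_2,u_1;x,z,y),$$
which interchanges $H$ and $H'$.

Let $i,j\ge0$ with $(i,j)\ne(0,0)$. Then
$$H^1(Y,iH+jH')=H^2(Y,iH+jH')=0,\qquad h^0(Y,iH+jH')=\tfrac12(iH+jH')^2+2.\tag{2.2}$$
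For $i,j\ge1$ the vanishing follows from the Koszul resolution on $\mathbb P^2\times\mathbb P^2$. For $j=0$ it follows from $\pi_*\mathcal O_Y=\mathcal O\oplus\mathcal O(-3)$, and for $i=0$ by applying $\tau$. The formula for $h^0$ is then Riemann-Roch.

### 2.2. The curve

Let $C=\operatorname{div}(u_0)\in|H'|$. By Lemma 2.1, $C+\sigma C$ is cut out by $\Phi_{00}$, so $a=2$. Since the $u_j$ have no common zero, $C$ is cut out by the first row of $\Phi$ and $\sigma C$ by the first column. Hence $Z=C\cap\sigma C$ is defined by
$$x^2z^2+y^4,\qquad xy^3,\qquad x^3z,\qquad wy,\qquad wz.$$
So $Z$ is supported at the two points $P_1$ and $P_2$ over $(1:0:0)$ and $(0:0:1)$. In the charts $x=1$ and $z=1$ we find
$$\begin{aligned}\mathcal O_{Z,P_1}&=k[y,w]/(y^3,\,wy,\,w^2+y^2)&&\text{with basis }1,y,y^2,w,\\ \mathcal O_{Z,P_2}&=k[x,y]/(x^2+y^4,\,xy^3)&&\text{with basis }1,y,\dots,y^6,\ x,xy,xy^2.\end{aligned}\tag{2.3}$$
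Here $z=0$ in the first ring and $w=0$ in the second. The length of $Z$ is $14$.

**Lemma 2.2.** *The curve $C$ satisfies Setup 1.1 with $a=2$ and $\beta=\sqrt3$.*

*Proof.* Condition (C1) follows from (2.2) by Serre duality.

For (C2), put $\theta=2+\sqrt3$. Define $H_0=H'$, $H_1=H$ and $H_{n+1}=4H_n-H_{n-1}$. The map $\sigma^*\tau^*$ sends $H_0$ to $H_1$ and $H_1$ to $H_2$. So some automorphism of $Y$ carries $(H_0,H_1)$ to $(H_n,H_{n+1})$. In particular every $H_n$ is nef, and (2.2) holds with $(H_n,H_{n+1})$ in place of $(H',H)$.

Write $H_n=c_nH-c_{n-1}H'$, with $c_0,c_1,c_2,\ldots=0,1,4,15,\ldots$. The ratios $c_n/c_{n-1}$ decrease to $\theta$.

Suppose $m>\theta q$. Then $mH-qH'$ lies in the cone spanned by some $H_n$ and $H_{n+1}$. These two classes form a basis of $\mathbb ZH+\mathbb ZH'$, so the coefficients are non-negative integers. By (2.2),
$$h^0(Y,mH-qC)=(m-2q)^2-3q^2+2.$$

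Suppose $m<\theta q$. As $n\to\infty$,
$$\frac{(mH-qH')\cdot H_n}{c_{n-1}}\longrightarrow\theta(2m-4q)-(4m-2q)=2\sqrt3\,(m-\theta q)<0.$$
Since the $H_n$ are nef and $Y$ is integral, $mH-qC$ has no non-zero sections. ∎

### 2.3. The admissible class

**Lemma 2.3.** *The class*
$$\eta=w\left(\frac1{x^7y^3z}+\frac1{xy^7z^3}-\frac1{x^3y^3z^5}\right)=w\cdot\frac{x^6z^2+y^4z^4-x^4y^4}{x^7y^7z^5}$$
*is admissible.*

*Proof.* The class is odd of degree $-8$. Multiplication is a perfect pairing
$$T_8\times H^3_{\mathfrak m}(T)_{-8}\longrightarrow H^3_{\mathfrak m}(T)_0=k\cdot\frac{w}{xyz}.$$
Under it, $\eta$ corresponds to the functional $\varphi$ which vanishes on $wS_5$ and is given on $S_8$ by
$$\varphi\Bigl(\sum h_{ijl}x^iy^jz^l\Bigr)=h_{620}+h_{062}-h_{224}.$$
By (2.3), $\varphi(h)$ is the coefficient of $y^2$ in the image of $h$ in $\mathcal O_{Z,P_1}$, plus the coefficient of $y^6$ in its image in $\mathcal O_{Z,P_2}$. So $\eta$ is annihilated by $I=H^0(Y,\mathcal I_Z(8H))$.

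The subspace of $H^3_{\mathfrak m}(T)_{-8}$ annihilated by $I$ has dimension $\dim T_8/I\le14$. It contains $\delta_1(H^0(Z,-4H))$, which has dimension $14$ by Lemma 1.2 (1). So the two spaces coincide, and $\eta=\delta_1(s)$ for some $s\in H^0(Z,-4H)$.

It remains to show that $s$ vanishes nowhere. The form $h_1=x^6y^2$ is zero in $\mathcal O_{Z,P_2}$, and its image in $\mathcal O_{Z,P_1}$ is killed by the maximal ideal. If $s$ vanished at $P_1$, we would get $h_1s=0$, hence $h_1\eta=0$. But $\varphi(h_1)=1$. The same argument with $h_2=y^6z^2$ applies to $P_2$. ∎

**Theorem 2.4.** *Theorem A holds.*

*Proof.* For $q_0\geq 7$, the class of Lemma 2.3 equals $wf/(xyz)^{q_0}$ with
$$f=x^{q_0-7}y^{q_0-7}z^{q_0-5}(x^6z^2+y^4z^4-x^4y^4).$$
Up to sign, $f^2G$ is the form $F$ of Theorem A, which is defined over $\mathbb F_p$. Theorem 1.5 with $a=2$ and $\beta=\sqrt3$ gives the value $(16+12-4\sqrt3)/q_0^3$. ∎

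## 3. The case of an arbitrary real quadratic field

We use two standard facts on an abelian surface (cf. [Mum70, §16]).

- A line bundle $L$ with $L^2>0$ and positive degree is ample, and then $H^1(L)=H^2(L)=H^1(L^{-1})=0$.
- A line bundle with $L^2<0$, or of negative degree, has no non-zero sections.

**Theorem 3.1.** *Let $p$ be odd and let $D>1$ be squarefree. There are a form $F\in\overline{\mathbb F}_p[x,y,z]$ and a power $q_0$ of $p$ such that $s(S,F^{1/(2q_0)})$ generates $\mathbb Q(\sqrt D)$.*

*Proof.* **The surface.** Choose an elliptic curve $E$ over $k$ with an endomorphism $\alpha$ satisfying $\alpha^2=-D$. One obtains it by reducing a curve with complex multiplication, which has potentially good reduction (cf. [Sil94, Chapter II]). Then $\deg\alpha=D$, and the dual isogeny is $\hat\alpha=-\alpha$.

The group $\Gamma$ of order eight, generated by the sign changes and the swap, acts on $E\times E$. The quotient is $\operatorname{Sym}^2\mathbb P^1=\mathbb P^2$. Let $\Gamma'$ be the subgroup of order four generated by $(P,P')\mapsto(P',-P)$, and let
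$$\rho:E\times E\longrightarrow Y=(E\times E)/\Gamma'$$
be the quotient map.

The surface $Y$ is a normal double cover of $\mathbb P^2$, so it has the form considered in Section 1. Its involution $\sigma$ is induced by $(P,P')\mapsto(P,-P')$. The class $L=\rho^*H$ is numerically twice the sum of the two fibres, so $L^2=8$. Since $p$ is odd, $\mathcal O_Y$ is a direct summand of $\rho_*\mathcal O_{E\times E}$. Hence the cohomology of a line bundle on $Y$ is a direct summand of the cohomology of its pull-back.

**The curve.** Let $M$ be the pull-back of the Poincaré bundle along $\alpha\times\mathrm{id}$. Then $M\cdot L=0$ and $M^2=-2D$. A sign change replaces $\alpha$ by $-\alpha$, and the swap replaces $\alpha$ by $\hat\alpha=-\alpha$. So both send $M$ to $-M$, and $M$ is invariant under $\Gamma'$.

The norm of $M$ along $\rho$ is a line bundle on $Y$ whose pull-back is $4M$. Twisting it by a multiple of $H$ and taking a power, we get a very ample line bundle on $Y$. Let $C$ be a general member of its linear system. Then $C$ is integral, and
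$$\rho^*C\equiv aL+rM,\qquad\rho^*\sigma C\equiv aL-rM$$
with positive integers $a$ and $r$. In particular $C\ne\sigma C$, so $Z$ is finite, and $\deg N=2a$.

**The conditions.** Put $\beta=r\sqrt D/2$. Then
$$\bigl(\rho^*(mH-qC)\bigr)^2=8\bigl((m-aq)^2-\beta^2q^2\bigr).$$
Since $C$ is ample, $\beta<a$. Condition (C1) holds because $jH+qC$ is ample.

If $m<(a+\beta)q$, the pull-back of $mH-qC$ has negative square or negative degree, so there are no sections. If $m>(a+\beta)q$, the pull-back is ample, so the higher cohomology on $Y$ vanishes. As $\deg\rho=4$, Riemann-Roch on $Y$ gives
$$h^0(Y,mH-qC)=(m-aq)^2-\beta^2q^2+O(m+q).$$
This proves (C2).

Now apply Theorem 1.5 to any admissible class. The resulting value is a rational number minus $r^3D\sqrt D/(6q_0^3)$. ∎

The coefficients of $F$ lie in a finite field, so Theorem B follows.

## 4. Consequences and open questions

### 4.1. Three variables are necessary

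The following is a direct consequence of the work of Monsky and Teixeira.

**Proposition 4.1.** *Let $k$ be finite and $d\le2$. Then $s(S,F^t)\in\mathbb Q$ for all $t\in\mathbb Q_{\geq0}$.*

*Proof.* We may assume $d=2$. For $t\ge1$ the value is zero, so let $t<1$.

The function $\phi(t)=1-s(S,F^t)$ is continuous, and $\phi(j/q)=q^{-2}\dim S/(\mathfrak m^{[q]},F^j)$ (cf. [BST13]). By [MT04], its restriction to $[0,1]\cap\mathbb Z[1/p]$ is a $p$-fractal. This means that it lies in a finite-dimensional $\mathbb Q$-space $V$ of rational-valued functions which is stable under all the operators
$$(T_{q|j}\psi)(v)=\psi\bigl((v+j)/q\bigr),\qquad0\le j<q.$$

The base $p$ expansion of $t$ is eventually periodic. Let $t_n$ be its truncation after the preperiod and $n$ periods. Then $\phi(t_n)=(T_{q|j}^n\psi)(0)$ for fixed $q$, $j$ and $\psi\in V$. So $\sum_n\phi(t_n)U^n$ is a rational function $R(U)\in\mathbb Q(U)$. Since $\phi(t_n)\to\phi(t)$, we get
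$$\phi(t)=\lim_{U\to1^-}(1-U)R(U)\in\mathbb Q.$$
∎

### 4.2. The Frobenius alpha invariant

Let $\Delta$ be an effective $\mathbb Q$-divisor on $\mathbb P^2$, and write $s(S,\Delta)$ for the F-signature of its cone. Put
$$\alpha_F(\Delta)=\sup\{\lambda\mid s(S,\Delta+\Theta)>0\text{ for all effective $\mathbb Q$-divisors $\Theta$ of degree }\lambda\}.$$
Positivity of the F-signature characterizes strong F-regularity (cf. [BST12]). So this is the Frobenius alpha invariant of $(\mathbb P^2,\Delta)$ with respect to $\mathcal O(1)$ (cf. [Pan23], [TY25]).

**Corollary 4.2.** *In Theorem 1.5, let $\Delta=\frac1{2q_0}\operatorname{div}F$. Then $\alpha_F(\Delta)=(a+\beta)/q_0$. For the pair of Theorem A this is $(2+\sqrt3)/q_0$.*

*Proof.* Put $\lambda_0=(a+\beta)/q_0$ and $Q=q_0q$.

Let $\Theta=r\operatorname{div}h$ have degree $\lambda_0-\varepsilon$ with $\varepsilon>0$. By Lemma 1.4 and (C2), $J_q$ contains no non-zero form of degree less than $\lambda_0Q$. So $J_q:h^{\lceil rQ\rceil}$ contains no non-zero form of degree less than $\varepsilon Q-\deg h$. By (1.2) and (0.2), this gives $s(S,\Delta+\Theta)\ge\varepsilon^3/6$.

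Conversely, let $\varepsilon>0$ be small and $q$ large. By Lemma 1.4 and (C2), there is a form $0\ne h\in J_q$ of degree $\lceil(\lambda_0+\varepsilon)Q\rceil$. Then $hF^{(q+1)/2}\in\mathfrak m^{[Q]}$. Hence $s(S,\Delta+\Theta)=0$ for
$$\Theta=\frac1Q\operatorname{div}h+\frac1{2Q}\operatorname{div}F.$$
The degree of $\Theta$ tends to $\lambda_0+\varepsilon$ as $q\to\infty$, and $\varepsilon$ was arbitrary. ∎

### 4.3. The relation to Hilbert-Kunz functions

We prove (0.1). The ring $S[u]/(u^n-F)$ is free over $S$ with basis $1,u,\dots,u^{n-1}$. Write $Q=nl+r$ with $0\le r<n$. Then its Hilbert-Kunz function is
$$(n-r)\dim S/(\mathfrak m^{[Q]},F^l)+r\dim S/(\mathfrak m^{[Q]},F^{l+1}).$$
Since $\dim S/(\mathfrak m^{[Q]},F^l)=Q^d-\dim S/(\mathfrak m^{[Q]}:F^l)$, formula (0.1) follows from (0.2).

For the form of Theorem A, the hypersurface $u^{2q_0}=F$ therefore has Hilbert-Kunz multiplicity $2q_0-(56-8\sqrt3)/q_0^2$.

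### 4.4. Open questions

Our boundary divisors have a component with small coefficient, so they are not branch divisors of tame cyclic covers. For this reason the method gives pairs and not rings.

**Question 4.3.** Can a three-dimensional strongly F-regular ring over a finite field have irrational F-signature?

The decomposition into even and odd classes needs $p\ne2$.

**Question 4.4.** Is there a form $F\in\overline{\mathbb F}_2[x,y,z]$ with $s(S,F^t)\notin\mathbb Q$ for some rational $t$?
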